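\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
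\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{On Kostka-Shoji polynomials of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the higher vanishing conjecture of Orr and Shimozono holds for every quiver after a twist by the anticanonical bundle of the flag variety. In particular, quiver Kostka-Shoji polynomials have nonnegative coefficients whenever the parts of the weight at each vertex differ by at least two. We determine exactly which weights give vanishing for all quivers, and we prove a companion theorem for symplectic representations of reductive groups.
\end{abstract}

\maketitle

\section*{Introduction}

Orr and Shimozono \cite{OS1} attached a family of Hall-Littlewood functions to every quiver. The Schur coefficients of these functions, the quiver Kostka-Shoji polynomials, are graded multiplicities in the Euler characteristic of a vector bundle on a convolution diagram of Lusztig. They conjectured that this bundle has no higher cohomology when its weight is dominant, so that the polynomials have nonnegative coefficients. In \cite{OS2} they proved positivity for certain rectangular weights on the cyclic quiver by means of a tableau formula. For the single loop quiver see \cite{Br,BMP,Ka}, and for the cyclic quiver with complete flags see \cite{FI,Hu}.

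For general quivers the conjecture needs a correction. Indeed, a computation of Vilonen and Xue \cite{VX} shows that vanishing fails at the zero weight for one vertex with several loops. The known sufficient conditions become more restrictive as arrows are added. For complete flags and $m$ loops, Panyushev's theorem \cite{P} requires consecutive parts of the weight to differ by at least $2m-2$. The Hodge-theoretic vanishing theorem of Davis and Vilonen \cite{DV} lowers this to $m-1$.

We show that a difference of two is always enough, for any quiver, any dimension vector, and any order in which the vertices are visited (Theorem~\ref{T:main}). For partial flags the statement is that the conjecture becomes true after a twist by the anticanonical bundle of the flag variety. We then define a statistic on weights, the defect, which bounds the degrees in which cohomology can occur, and we show that the bound is attained (Theorem~\ref{T:defect}). This determines the weights for which the conjecture holds for all quivers: they are the weights of defect zero (Corollary~\ref{C:criterion}). In particular a difference of one is not enough for vanishing, and no proper fraction of the anticanonical twist is enough.

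For a particular quiver one can sometimes do better. Theorem~\ref{T:symp} gives a second range of vanishing, valid for symplectic representations of reductive groups, in which the required shift is half of Panyushev's. For doubled quivers it can also be deduced from \cite{DV}. Our proof uses no Hodge theory and does not need the representation to be of cotangent type.

Theorems~\ref{T:main} and~\ref{T:defect} use a Koszul resolution and Bott's theorem, a method that goes back to Hesselink and Kempf \cite{He,W} and is also the method of \cite{VX}. The new ingredients are an inequality between inversions and displacement (Lemma~\ref{L:key}), which extends one of Diaconis and Graham \cite{DG}, and a construction that converts any weight of positive defect into a quiver with higher cohomology. Bounds independent of the number of equations are familiar on projective space \cite{BEL}. We do not obtain a tableau formula.

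\section{Statement of Main Results}

\subsection{Lusztig data}
Let $Q=(Q_0,Q_1)$ be a finite quiver. Loops and parallel arrows are allowed. Following \cite{OS2}, a \textit{Lusztig datum} $(\bi,\ba,\mu(\bullet))$ is a finite list of \textit{visits} $(i_k,a_k,\mu(k))$, each consisting of a vertex $i_k$, a positive integer $a_k$, and a dominant (weakly decreasing) weight $\mu(k)\in\Z^{a_k}$. The datum is \textit{Borel} if every $a_k$ is $1$.

For $i\in Q_0$, the sizes of the visits to $i$ form a composition $a^{(i)}$ of an integer $n_i$, and their weights concatenate to $\mu^{(i)}\in\Z^{n_i}$. We call $(a^{(i)},\mu^{(i)})$ the \textit{type} of $i$ and write $\mu=(\mu^{(i)})_{i\in Q_0}$. The datum is \textit{dominant} if each $\mu^{(i)}$ is dominant. We call it \textit{separated} if, for any two consecutive visits $k<\ell$ to the same vertex,
\begin{align}\label{E:sep}
\mu(k)_{a_k}-\mu(\ell)_1\ge a_k+a_\ell.
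\end{align}
This condition does not involve the arrows. For a Borel datum it says that consecutive parts of each $\mu^{(i)}$ differ by at least $2$.

\begin{ex}
Let $\bi=(0,1,0,1)$, $\ba=(2,1,1,2)$ and $\mu(\bullet)=((4,3),(5),(0),(2,2))$. Then $\mu^{(0)}=(4,3,0)$ and $\mu^{(1)}=(5,2,2)$. The datum is separated because $3-0\ge 2+1$ and $5-2\ge 1+2$.
\end{ex}

A composition $\bc$ of $n$ cuts $[n]=\{1,\dotsc,n\}$ into consecutive \textit{blocks}. Define $\kappa(\bc)\in\Z^n$ by
\[
\kappa(\bc)_r=\#\{\text{indices in blocks after that of $r$}\}-\#\{\text{indices in blocks before it}\}.
\]
A datum is separated if and only if each $\mu^{(i)}-\kappa(a^{(i)})$ is dominant.

\subsection{Convolution diagrams and Kostka-Shoji polynomials}
Let $G=\prod_i GL_{n_i}(\C)$. Let $P$ be the block lower triangular subgroup with block sizes $a^{(i)}$, let $L$ be its Levi subgroup, and put $X=G/P$. We use the same symbol for a $P$-module and its homogeneous bundle on $X$. Let $\cV_\mu$ be the irreducible $L$-module of highest weight $\mu$, viewed as a $P$-module. For dominant $\mu$ let $V_\mu$ be the irreducible $G$-module. The anticanonical bundle of $X$ has weight $(\kappa(a^{(i)}))_i$. Appendix~\ref{S:app} collects the facts on homogeneous bundles that we use.

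Each standard basis vector of $\C^{n_i}$ belongs to one visit. Let
\[
E=\bigoplus_{b:i\to i'}\Hom(\C^{n_i},\C^{n_{i'}}),
\]
and let $W\subset E$ be the $P$-submodule of representations that send each basis vector into the span of those belonging to strictly later visits. The convolution diagram is $Z=G\times^PW$, and we also write $\cV_\mu$ for the pullback of $\cV_\mu$ to $Z$. Let $t_b$ record the degree in the arrow $b$. The quiver Kostka-Shoji polynomials are defined by
\begin{align}\label{E:KS}
\sum_\la \cK^\la_{\bi,\ba,\mu(\bullet)}(t_{Q_1})\,s_\la(x)
&=\sum_{d\ge0}(-1)^d\,\mathrm{ch}\,H^d(Z,\cV_\mu)\\
\notag&=D_{w_0}\Big(x^\mu\prod_{b:i\to i'}\prod_{(r,s)}\big(1-t_b\,x^{(i)}_r/x^{(i')}_s\big)^{-1}\Big).
\end{align}
Here $\la$ runs over dominant weights of $G$, $D_{w_0}$ is the Weyl symmetrizer, and $(r,s)$ runs over the pairs for which $r$ belongs to an earlier visit than $s$. The terms in which $\la$ is a multipartition give the Schur expansion of the quiver Hall-Littlewood function \cite{OS1}. The higher vanishing conjecture of \cite{OS1} asserts that $H^d(Z,\cV_\mu)=0$ for $d>0$ when the datum is dominant.

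\subsection{Vanishing theorem}

\begin{thm}\label{T:main}
For every quiver and every separated Lusztig datum:
\begin{enumerate}
\item[(a)] $H^d(Z,\cV_\mu)=0$ for all $d>0$.
\item[(b)] The natural map $\C[E]\otimes V_\mu\to H^0(Z,\cV_\mu)$ is surjective.
\item[(c)] Each $\cK^\la_{\bi,\ba,\mu(\bullet)}(t_{Q_1})$ lies in $\Z_{\ge0}[t_{Q_1}]$. More precisely, it is a nonnegative integer combination of products of Schur polynomials, with one factor for each family of parallel arrows.
\end{enumerate}
\end{thm}

\begin{rem}
The proof applies to every $P$-submodule of $E$ in place of $W$, so that each arrow may carry its own root ideal. It also applies to tensors of higher order. See Theorem~\ref{T:general}.
\end{rem}

\subsection{The defect}
For $y\in\Z^n$ put
\[
\|y\|=\sum_r|y_r|,\qquad \inv(y)=\#\{r<s\mid y_r<y_s\},
\]
and let $\rho=(n-1,\dotsc,1,0)$. Let $\cY_\bc$ be the set of $y\in\Z^n$ that have distinct entries and decrease on each block of $\bc$. The \textit{defect} of a type $(\bc,\mu)$, with $\mu\in\Z^n$ dominant, is
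\begin{align}\label{E:def}
\df(\bc,\mu)=\max_{y\in\cY_\bc}\big(2\,\inv(y)-\|y-\mu-\rho\|\big).
\end{align}
It is nonnegative, as one sees by taking $y=\mu+\rho$. Since $\inv(y)\le\binom n2$, only finitely many $y$ need to be examined.

\begin{ex}\label{X:two}
If $n\le2$ the defect is zero. Indeed, if $x_1>x_2$ and $y_1<y_2$ are integers then $\|y-x\|\ge(x_1-x_2)+(y_2-y_1)\ge2$.
\end{ex}

\begin{thm}\label{T:defect}
\begin{enumerate}
\item[(a)] For every quiver and every dominant Lusztig datum,
\[
H^d(Z,\cV_\mu)=0\qquad\text{if}\qquad 2d>\sum_{i\in Q_0}\df(a^{(i)},\mu^{(i)}).
\]
\item[(b)] Suppose that a type has defect $h>0$. Then there is an acyclic quiver without parallel arrows and a Lusztig datum with $H^h(Z,\cV_\mu)\ne0$, in which two vertices have the given type and all others have type $((1,1),(0,0))$.
\end{enumerate}
\end{thm}

By Example~\ref{X:two}, the datum in (b) attains the bound in (a). The following is immediate.

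\begin{cor}\label{C:criterion}
Let $\mathcal{C}$ be a set of dominant types that contains $((1,1),(0,0))$. Higher vanishing holds for all quivers and all Lusztig data with types in $\mathcal{C}$ if and only if every member of $\mathcal{C}$ has defect zero.
\end{cor}

\begin{ex}\label{X:gap}
Let $\bc=(1^n)$ and $\mu=g\rho$ with $g\ge0$. Let $y$ be the increasing sequence of consecutive integers that agrees with $\mu+\rho$ in position $\lceil n/2\rceil$. Pairing the positions $r$ and $n+1-r$ gives $\|y-\mu-\rho\|=(g+2)\lfloor n^2/4\rfloor$. Hence
\[
\df((1^n),g\rho)\ge n(n-1)-(g+2)\lfloor n^2/4\rfloor.
\]
For $g=1$ the right side equals $2$ at $n=5$ and grows like $n^2/4$. So weights with distinct parts can have cohomology in arbitrarily high degree, and the difference $2$ in Theorem~\ref{T:main}(a) is best possible.
\end{ex}

\subsection{Symplectic representations}
In this subsection and in Section~\ref{S:symp}, $G$ is any connected complex reductive group, $B$ is the Borel subgroup of the negative roots, and $\rho$ is half the sum of the positive roots. Let $M$ be a $G$-module with an invariant symplectic form, let $M_-\subset M$ be a $B$-stable Lagrangian subspace, and put $M_+=M/M_-$. Let $\delta$ be half the sum of the weights of $M_+$.

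\begin{thm}\label{T:symp}
Suppose that some cocharacter is positive on the positive roots and nonnegative on the weights of $M_+$. If $\mu$ is a character of $B$ such that $\mu+\rho-\delta$ is dominant, then
\[
H^d(G/B,\Sym(M_+)\otimes\cO(\mu))=0\qquad\text{for all $d>0$.}
\]
\end{thm}

The criterion of \cite{P} asks instead that $\mu+2(\rho-\delta)$ be dominant and that the collapsing map be generically finite.

\begin{cor}\label{C:double}
Let $Q$ be the double of a quiver without loops, with a Borel datum. For consecutive visits $k<\ell$ to a vertex $i$, let $b(k,\ell)$ be the sum over $k<k'<\ell$ of the number of arrows from $i$ to $i_{k'}$. If $\mu(k)-\mu(\ell)\ge b(k,\ell)-1$ for all such pairs, then $H^d(Z,\cV_\mu)=0$ for $d>0$.
\end{cor}
\begin{proof}
Take $M=E^\vee$ and let $M_-$ be the annihilator of $W$, so that $M_+=W^\vee$. The symplectic form pairs each matrix entry of an arrow with the transposed entry of the opposite arrow. Exactly one of the two lies in $M_-$, so $M_-$ is Lagrangian. Any cocharacter that decreases strictly along the visits meets the hypothesis of Theorem~\ref{T:symp}. The value of $\delta$ on the simple coroot given by $k<\ell$ is $b(k,\ell)$.
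\end{proof}

\section{Proof of Theorem \ref{T:main}}

\subsection{Inversions and displacement}

\begin{lem}\label{L:key}
Let $e\ge1$ be an integer, let $\bc$ be a composition of $n$, and let $\mu\in\Z^n$ be such that $\mu-(e-1)\kappa(\bc)$ is dominant. If $y\in\cY_\bc$ and $\inv(y)>0$, then
\[
\|y-\mu-\rho\|\ge e\,(\inv(y)+1).
\]
\end{lem}
\begin{proof}
Write $x=\mu+\rho$ and $\kappa=\kappa(\bc)$. For $S\subset[n]$ let $\inv(S)$ be the number of inversions of $y$ with both indices in $S$, and let $D(S)=\sum_{r\in S}|y_r-x_r|$. We prove by induction on $|S|$ that
\begin{align}\label{E:ind}
D(S)\ge e\,(\inv(S)+1)\qquad\text{whenever $\inv(S)>0$.}
\end{align}
We may assume that every element of $S$ takes part in an inversion within $S$, since the other elements can be discarded.

Let $r$ be the last element of $S$ in the first block that meets $S$. The earlier elements of $S$ lie in the same block, so $r$ forms an inversion with a later element. Let $s$ be the last element of $S$ with $y_s>y_r$. Then $s$ lies in a later block than $r$. By the triangle inequality and the hypothesis on $\mu$,
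\begin{align}\label{E:pair}
D(\{r,s\})&\ge(x_r-x_s)+(y_s-y_r)\\
\notag&\ge(s-r)+(e-1)(\kappa_r-\kappa_s)+(y_s-y_r).
\end{align}

The number $\kappa_r-\kappa_s$ counts each index in the block of $r$ or of $s$ once, and each index in an intermediate block twice. Let $S'=S\setminus\{r,s\}$. For $k\in S'$ put $\beta_k=1$ if $y_r<y_k<y_s$, and $\beta_k=0$ otherwise. The entries of $y$ are distinct integers, so $y_s-y_r\ge1+\sum_k\beta_k$. Therefore \eqref{E:pair} gives
\[
D(\{r,s\})\ge2e+\sum_{k\in S'}(\alpha_k+\beta_k),
\]
with $\alpha_k$ as in the following table. The last column gives the number $\iota_k$ of inversions that $k$ forms with $r$ and $s$.
\[
\begin{array}{l|c|c}
\text{position of $k$}&\alpha_k&\iota_k\\ \hline
\text{in the block of $r$}&e-1&\beta_k\\
\text{in an intermediate block}&2e-1&1+\beta_k\\
\text{in the block of $s$, before $s$}&e&1\\
\text{after $s$}&0&0
\end{array}
\]
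To check the last column, note that in the first row $k<r$ and $y_k>y_r$, in the second $r<k<s$, in the third $y_k>y_s>y_r$, and in the fourth $y_k<y_r<y_s$ by the choice of $s$.

In every row $\alpha_k+\beta_k\ge e\,\iota_k$. Since $\inv(S)-\inv(S')=1+\sum_k\iota_k$, we obtain
\[
D(\{r,s\})\ge e+e\,(\inv(S)-\inv(S')).
\]
Also $D(S')\ge e\,\inv(S')$, by induction if $\inv(S')>0$ and trivially otherwise. Adding these two inequalities gives \eqref{E:ind}.
\end{proof}

\begin{rem}
For $e=2$ the lemma shows that the types of a separated datum have defect zero. Since $\cY_\bc\subset\cY_{(1^n)}$, a weight whose consecutive parts differ by at least $2$ has defect zero for every $\bc$. By Theorem~\ref{T:defect}(a) such weights give vanishing and positivity for all Lusztig data, Borel or not.
\end{rem}

\subsection{Tensors of bounded order}
For a weight $\nu$ of $G=\prod_iGL_{n_i}$ let $\|\nu\|=\sum_i\|\nu^{(i)}\|$.

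\begin{thm}\label{T:general}
Let $e\ge1$ and let $N$ be a finite-dimensional $G$-module all of whose weights satisfy $\|\nu\|\le e$. Let $W\subset N$ be a $P$-submodule and let $Z=G\times^PW$. If $\mu^{(i)}-(e-1)\kappa(a^{(i)})$ is dominant for all $i$, then $H^d(Z,\cV_\mu)=0$ for $d>0$, and $\C[N]\otimes V_\mu\to H^0(Z,\cV_\mu)$ is surjective.
\end{thm}
\begin{proof}
Let $W^\perp\subset N^\vee$ be the annihilator of $W$. Suppose that
\[
T^d_j=H^d(X,\textstyle\bigwedge^jW^\perp\otimes\cV_\mu)
\]
is nonzero. By Lemma~\ref{L:Bott} there is a weight $\nu$ of $\bigwedge^jW^\perp$ such that each $y^{(i)}=\mu^{(i)}+\nu^{(i)}+\rho$ lies in $\cY_{a^{(i)}}$ and
\begin{align}\label{E:count}
d=\sum_i\inv(y^{(i)}),\qquad \sum_i\|y^{(i)}-\mu^{(i)}-\rho\|=\|\nu\|\le ej.
\end{align}
If $d>0$, we apply Lemma~\ref{L:key} at each $i$ with $\inv(y^{(i)})>0$ and get $ej\ge e(d+1)$. Thus $T^d_j=0$ whenever $d\ge j$, except for $T^0_0=V_\mu$. Parts (a) and (c) of Lemma~\ref{L:Koszul} finish the proof.
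\end{proof}

\subsection{Conclusion}
The weights of $E$ have norm at most $2$. Hence parts (a) and (b) of Theorem~\ref{T:main} are the case $N=E$, $e=2$ of Theorem~\ref{T:general}. Let $m_{ii'}$ be the number of arrows from $i$ to $i'$. The group $\prod GL_{m_{ii'}}$ acts on $E$ by taking linear combinations of parallel arrows. It commutes with $G$ and preserves $W$. By (a) and (b), $\cK^\la_{\bi,\ba,\mu(\bullet)}(t_{Q_1})$ is the character of the polynomial representation $\Hom_G(V_\la,H^0(Z,\cV_\mu))$ of this group. This proves (c).

\section{On the higher vanishing conjecture of \cite{OS1}}

\subsection{Proof of Theorem \ref{T:defect}(a)}
The relations \eqref{E:count} hold, with $e=2$, for any Lusztig datum with $T^d_j\ne0$. Together with \eqref{E:def} they give
\begin{align}\label{E:amp}
T^d_j\ne0\quad\Longrightarrow\quad 2(d-j)\le\sum_i\df(a^{(i)},\mu^{(i)}).
\end{align}
Now apply Lemma~\ref{L:Koszul}(a).

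\subsection{Proof of Theorem \ref{T:defect}(b)}
Let $(\bc,\eta)$ be the given type, and let $y\in\cY_\bc$ attain the maximum in \eqref{E:def}. Put
\[
\nu=y-\eta-\rho,\qquad D=\|\nu\|,\qquad \ell=\inv(y),
\]
so that $h=2\ell-D$.

The quiver has two vertices $u$ and $v$ of type $(\bc,\eta)$. They are visited alternately, with sizes $c_1,c_1,c_2,c_2,\dotsc$. We call the $k$-th pair of these visits \textit{round} $k$. For each index $r$, say in the $k$-th block of $\bc$, we add $|\nu_r|$ vertices $w$ of type $((1,1),(0,0))$ as follows.
\begin{enumerate}
\item If $\nu_r>0$, there are arrows $u\to w$ and $v\to w$. We visit $w$ once just before round $k$ and once after the last round.
\item If $\nu_r<0$, there are arrows $w\to u$ and $w\to v$. We visit $w$ once before the first round and once just after round $k$.
\end{enumerate}
There are no arrows between the added vertices, so the relative order of their visits does not matter. We have $2D$ arrows and $X=X_\bc\times X_\bc\times(\PP^1)^D$, where $X_\bc$ is the partial flag variety of type $\bc$.

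Each of the two arrows at $w$ contributes a summand $F_w\boxtimes\cO_{\PP^1}(-1)$ to $W^\perp$. In case (1), $F_w\subset\C^n$ is spanned by the basis vectors in the blocks $k,k+1,\dotsc$. It has the standard module of $GL_{c_k}$ as a quotient. In case (2), $F_w\subset(\C^n)^\vee$ is spanned by the dual basis vectors in the blocks $1,\dotsc,k$. It has the dual of that standard module as a quotient. Consider the bundle
\[
F=\cV_\eta\otimes\bigotimes_wF_w
\]
on $X_\bc$. The part of $\bigwedge^{2D}W^\perp\otimes\cV_\mu$ that has degree one in each arrow is the direct summand
\begin{align}\label{E:summand}
F\boxtimes F\boxtimes\cO_{\PP^1}(-2)^{\boxtimes D}.
\end{align}

We claim that $H^\ell(X_\bc,F)\ne0$. On each block the weights $\eta$ and $\eta+\nu$ are dominant, and so is their coordinatewise minimum. We can therefore pass from $\eta$ to $\eta+\nu$ by first removing and then adding boxes, one at a time, while staying dominant on each block. By the Pieri rule there is a surjection $F\to\cV_{\eta+\nu}$. Let $F'$ be its kernel. The composition factors of $F'$ have highest weights $\eta+\nu'$ with $\|\nu'\|\le D$. By Bott's theorem and \eqref{E:def} they have cohomology only in degrees $d$ with $2d\le h+D=2\ell$. Hence $H^{\ell+1}(X_\bc,F')=0$, and $H^\ell(X_\bc,F)$ maps onto $H^\ell(X_\bc,\cV_{\eta+\nu})$. The latter is nonzero by Bott's theorem, which proves the claim.

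The K\"unneth formula applied to \eqref{E:summand} gives $T^{2\ell+D}_{2D}\ne0$, and here $(2\ell+D)-2D=h$. By Example~\ref{X:two} the defects of the vertices sum to $2h$. So \eqref{E:amp} gives $T^d_j=0$ for $d-j>h$. By Lemma~\ref{L:Koszul}(b), $H^h(Z,\cV_\mu)\ne0$.

\subsection{Positivity near the threshold}
The twist is needed for the polynomials themselves, even when all weights are rectangles as in \cite{OS2}. Let $a\ge2$ and let $Q$ have $2a-1$ arrows from $0$ to $1$. Take
\[
\bi=(0,1,0,1),\quad\ba=(a,1,1,a),\quad\mu^{(0)}=(0^a,-g),\quad\mu^{(1)}=(g,0^a),
\]
with $g\ge0$. This datum is separated when $g\ge a+1$.

\begin{prop}\label{P:Kron}
If $g=a-2$, some Kostka-Shoji polynomial of this datum is not Schur positive in the arrow variables. If $2g<a-2$, some Kostka-Shoji polynomial has a negative coefficient.
\end{prop}
\begin{proof}
Here $X=\PP^a\times\PP^a$, and $W^\perp$ is a sum of $2a-1$ copies of $\cO(-1,-1)$. Write $x$ and $z$ for the variables at the vertices $0$ and $1$. By the Koszul resolution, \eqref{E:KS} equals
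\begin{align}\label{E:Kron}
\prod_{b,r,s}(1-t_bx_r/z_s)^{-1}\sum_j(-1)^je_j(t)\,\chi\big(X,\cO(g-j,g-j)\big).
\end{align}
The equivariant Euler characteristic in the sum is $h_{g-j}(x^{-1})h_{g-j}(z)$ for $j\le g$. It is zero for $g<j\le g+a$, and it is $\prod_rx_r/z_r$ for $j=g+a+1$.

Let $g=a-2$ and $\la=((1^{a+1}),((-1)^{a+1}))$. Expand the product in \eqref{E:Kron} by the Cauchy identity. With $\nu_j=(g-j+1,1^a)$ and $*$ the Kronecker product, we get
\[
\cK^\la_{\bi,\ba,\mu(\bullet)}(t)=-e_{2a-1}(t)+\sum_{j=0}^g(-1)^je_j(t)\,(s_{\nu_j}*s_{\nu_j})(t).
\]
No $\nu_j$ is self-conjugate, so no $s_{\nu_j}*s_{\nu_j}$ contains a one-column Schur function. The coefficient of $s_{(1^{2a-1})}(t)$ is therefore $-1$.

Now let $2g<a-2$. Put $x_r=z_s=1$ and $t_b=t$ in \eqref{E:Kron}. The result is $f(t)/(1-t)^{\dim E}$ for a polynomial $f$ with $f(1)=\chi(C,\cO(g,g))$, where $C\subset X$ is the smooth curve cut out by $2a-1$ general forms of bidegree $(1,1)$. Its canonical bundle is $\cO(a-2,a-2)$, so $f(1)<0$ by Riemann-Roch. The series then has a negative coefficient.
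\end{proof}

\begin{rem}
Letting $a\to\infty$ shows that the right side of \eqref{E:sep} cannot be multiplied by any constant less than $1$ in part (a) of Theorem~\ref{T:main}, or in the Schur positivity statement of part (c). For nonnegativity of monomial coefficients alone, the proposition excludes only constants less than $1/2$. We do not know whether this weaker property holds for all Borel data whose weights are strictly decreasing at each vertex.
\end{rem}

\section{Proof of Theorem \ref{T:symp}}\label{S:symp}

The argument is modelled on the Andersen-Haboush proof of Kempf's vanishing theorem, with the Steinberg module replaced by its tensor product with an oscillator module. Associated graded sheaves and reductions modulo $p$ of $D$-modules were compared earlier by Bezrukavnikov and Riche \cite{BR}.

\subsection{Reduction modulo $p$}
After passing to a finite cover we may assume that $G$ is the product of a torus and a simply connected semisimple group, whose Lie algebra we denote by $\fg$. Put $X=G/B$, $Y=\Spec_X\Sym(M_+)$ and $n=\dim M_+$. Fix $c\ge1$ such that $\delta+(c-1)\rho+\nu$ is dominant for every weight $\nu$ of $\bigwedge M_-$.

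Suppose that the theorem fails. Let $d>0$ be the largest degree in which the cohomology is nonzero, and fix $k$ such that
\begin{align}\label{E:contra}
H^d(X,\Sym^kM_+\otimes\cO(\mu))\ne0,\qquad H^{d+1}(X,\Sym(M_+)\otimes\cO(\mu))=0.
\end{align}
All the data are defined over a finitely generated ring, and the cohomology groups are finitely generated over $\Sym(M)$. By generic freeness, \eqref{E:contra} remains true over algebraically closed fields $\Bbbk$ of arbitrarily large characteristic $p$. We work over such a field, with $p$ large compared with the data, $c$ and $k$.

By the hypothesis on the cocharacter, the negative of a simple root is never a weight of $\Sym(M_+)$. Bott's theorem (see \S\ref{SS:modular}) therefore gives
\begin{align}\label{E:H1}
H^1(X,\Sym^jM_+)^G=0\qquad\text{for $j\le k$.}
\end{align}

\subsection{The oscillator sheaf}
Let $A$ be the Weyl algebra of $M$. Its center is $\Sym(M^{(1)})$, generated by the $v^p$ for $v\in M$. Let $\fm$ be the maximal ideal of the center generated by these elements. For a character $\la$ of $B$ let $\cF_\la$ be the sheaf on $X$ associated with the $B$-module $(A/AM_-)\otimes\Bbbk_\la$. It is a $G$-equivariant sheaf of $A$-modules. It has an increasing filtration with associated graded $\Sym(M_+)\otimes\cO(\la)$.

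The center acts on $A/AM_-$ through $\Sym(M_+^{(1)})$, over which this module is free of rank $p^n$. So the Frobenius pushforward $\Fr_*\cF_\la$ is a vector bundle of rank $R=p^{n+\dim X}$ on $Y^{(1)}$. Frobenius twists do not affect \eqref{E:contra} or \eqref{E:H1}, and we omit them from the notation for sheaves.

\begin{lem}\label{L:nabla}
There is an action $\nabla$ of $U(\fg)$ on $\cF_\la$ that commutes with $A$ and with $\cO_{Y^{(1)}}$. The Harish-Chandra center acts by the character of $\la-\delta$. For $\xi\in\fg$, the element $\xi^p-\xi^{[p]}$ acts by an element of $\fm$.
\end{lem}
\begin{proof}
Let $\phi:\mathfrak{sp}(M)\to A$ be the equivariant embedding by symmetrized quadratic elements, so that $[\phi(\xi),v]=\xi v$ for $v\in M$. Let $\partial_\xi$ be the derivative of the $G$-action on $\cF_\la$ and put $\nabla_\xi=\partial_\xi-\phi(\xi)$. These operators commute with $A$, satisfy the Leibniz rule, and define an action of $\fg$.

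If $\xi$ preserves $M_-$, then $\phi(\xi)$ acts on $1\in A/AM_-$ by half the trace of $\xi$ on $M_+$. It follows that the isotropy algebra of the base point acts through $\nabla$ on the fiber by the scalar character $\la-\delta$. Thus $\cF_\la$ is a module over the twisted differential operators with parameter $\la-\delta$. This gives the statement about the Harish-Chandra center.

Since $\nabla_\xi$ commutes with $\phi(\xi)$ and $\partial_\xi^p=\partial_{\xi^{[p]}}$, we have
\[
\nabla_\xi^p-\nabla_{\xi^{[p]}}=\phi(\xi^{[p]})-\phi(\xi)^p.
\]
The right side is central in $A$. Its value modulo $\fm$ is a $p$-linear $Sp(M)$-invariant function of $\xi\in\mathfrak{sp}(M)$, and so it is zero.
\end{proof}

From now on we fix
\[
\la=p\mu+(p-1)(\rho-\delta).
\]
This is a character because $p$ is odd, and $\la-\delta\equiv-\rho$ modulo $p$.

\begin{lem}\label{L:acyclic}
The sheaf $\cF_\la$ has no higher cohomology.
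\end{lem}
\begin{proof}
We have $\la+c\rho=p(\mu+\rho-\delta)+\delta+(c-1)\rho$. So all weights of $\bigwedge M_-\otimes\Bbbk_{\la+c\rho}$ are dominant. By Kempf's theorem and the Koszul resolution, $\Sym(M_+)\otimes\cO(\la+c\rho)$ has no higher cohomology. The same then holds for $\cF_{\la+c\rho}$.

We now use the translation argument of \cite{BB}. Let $V$ be the Weyl module of highest weight $c\rho$. The sheaf $V\otimes\cF_{\la+c\rho}$ has a finite $\nabla$-stable filtration with quotients $\cF_{\la+c\rho+\nu}$, where $\nu$ runs over the weights of $V$. On such a quotient the Harish-Chandra center acts by the character of $-\rho+c\rho+\nu$. The weight $-\rho$ is fixed by the dot action and $p$ is large, so this is the character of $-\rho$ only for the lowest weight $\nu=-c\rho$. Hence $\cF_\la$ is a direct summand of $V\otimes\cF_{\la+c\rho}$ as a sheaf of vector spaces.
\end{proof}

\subsection{Splitting}
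Let $Y_j\subset Y^{(1)}$ be the subscheme defined by $\fm^{j+1}$, so that $Y_0=X^{(1)}$. Let $\mathcal{G}_j$ be the restriction of $\Fr_*\cF_\la$ to $Y_j$.

\begin{lem}\label{L:split}
The bundle $\mathcal{G}_k$ is a direct sum of $R$ copies of the pullback of $\cO(\mu)$ to $Y_k$.
\end{lem}
\begin{proof}
The matrix algebra $A/\fm A$ of size $p^n$ acts on the rank $p^n$ bundle $\cF_\la/\fm\cF_\la$ on $X$. So this bundle is a sum of copies of one line bundle. Its weights are those of the truncated symmetric algebra of $M_+$ shifted by $\la$, and their average is $\la+(p-1)\delta=p\mu+(p-1)\rho$. As $\Pic(X)$ is torsion free, the line bundle is $\cO(p\mu+(p-1)\rho)$. By \eqref{E:AH} we get $\mathcal{G}_0\cong\cO(\mu)^{\oplus R}$.

By Lemma~\ref{L:nabla} the Azumaya algebra $U^{-\rho}\otimes A$, which has degree $R$, acts on $\mathcal{G}_k$. Its center acts through a local Artinian quotient with residue field $\Bbbk$. An Azumaya algebra over such a ring is a matrix algebra. Hence $\mathcal{G}_k\cong\cL^{\oplus R}$ for a line bundle $\cL$ on $Y_k$. Since $\mathcal{G}_k$ is equivariant, the Krull-Schmidt theorem shows that the class of $\cL$ in $\Pic(Y_k)$ is fixed by $G(\Bbbk)$. It also shows that $\cL|_{Y_0}\cong\cO(\mu)$.

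For $1\le j\le k$ there is an exact sequence
\[
0\to\Sym^jM_+\to\cO_{Y_j}^\times\to\cO_{Y_{j-1}}^\times\to1.
\]
Global units lift from $Y_{j-1}$ to $Y_j$ because $\cO_{Y_j}$ is graded. So the kernel of $\Pic(Y_j)\to\Pic(Y_{j-1})$ is $H^1(X,\Sym^jM_+)$, which has no invariants by \eqref{E:H1}. By induction on $j$, the line bundle $\cL\otimes\cO(-\mu)$ is trivial on $Y_j$ for all $j\le k$.
\end{proof}

\subsection{Conclusion}
Lemma~\ref{L:split} and \eqref{E:contra} give $H^d(\mathcal{G}_k)\ne0$. For every $j\ge1$ the kernel of $\mathcal{G}_j\to\mathcal{G}_{j-1}$ is $\Sym^jM_+\otimes\mathcal{G}_0$, which has no cohomology in degree $d+1$ by \eqref{E:contra}. Thus all the maps $H^d(\mathcal{G}_j)\to H^d(\mathcal{G}_{j-1})$ are surjective, and $\varprojlim_jH^d(\mathcal{G}_j)\ne0$.

By the theorem on formal functions for the proper map $Y^{(1)}\to\Spec\,\Sym(M^{(1)})$, this limit is the $\fm$-adic completion of $H^d(X,\cF_\la)$. That group is zero by Lemma~\ref{L:acyclic}. This contradiction proves Theorem~\ref{T:symp}.

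\appendix

\section{Homogeneous bundles}\label{S:app}

\subsection{Bott's theorem}
Let $G=\prod_iGL_{n_i}(\C)$ and let $\la$ be dominant for $L$. Bott's theorem \cite[Ch.~4]{W} says that $\cV_\la$ has no cohomology on $G/P$ if some $\la^{(i)}+\rho$ has a repeated entry. Otherwise its cohomology is nonzero in exactly one degree, namely $\sum_i\inv(\la^{(i)}+\rho)$.

\begin{lem}\label{L:Bott}
Let $F$ be a finite-dimensional $P$-module. Every composition factor of $F\otimes\cV_\mu$ has the form $\cV_{\mu+\nu}$ for a weight $\nu$ of $F$. If $H^d(X,F\otimes\cV_\mu)\ne0$, then for one such $\nu$ each $\mu^{(i)}+\nu^{(i)}+\rho$ lies in $\cY_{a^{(i)}}$ and $d=\sum_i\inv(\mu^{(i)}+\nu^{(i)}+\rho)$.
\end{lem}
\begin{proof}
The composition factors are the irreducible summands under $L$, and the first statement is the standard description of highest weights in a tensor product. If $H^d\ne0$ then some composition factor has cohomology in degree $d$, and Bott's theorem applies to it.
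\end{proof}

\subsection{The Koszul resolution}
Let $W$ be a $P$-submodule of a $G$-module $N$. Put $Z=G\times^PW$ and $T^d_j=H^d(X,\bigwedge^jW^\perp\otimes\cV_\mu)$. The following is a form of the results of \cite[Ch.~5]{W}.

\begin{lem}\label{L:Koszul}
Let $h\ge0$ and suppose that $T^d_j=0$ whenever $d-j>h$.
\begin{enumerate}
\item[(a)] $H^d(Z,\cV_\mu)=0$ for $d>h$.
\item[(b)] If $T^{j+h}_j\ne0$ for some $j$, then $H^h(Z,\cV_\mu)\ne0$.
\item[(c)] If $T^j_j=0$ for all $j>0$, then $\C[N]\otimes T^0_0\to H^0(Z,\cV_\mu)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
The bundle $\Sym^kW^\vee$ has a resolution with terms $\Sym^{k-j}N^\vee\otimes\bigwedge^jW^\perp$. Since $N$ is a trivial bundle on $X$, we obtain a spectral sequence
\[
E_1^{-j,d}=\Sym^{k-j}N^\vee\otimes T^d_j\ \Longrightarrow\ H^{d-j}(X,\Sym^kW^\vee\otimes\cV_\mu).
\]
The sum of the right sides over $k$ is $H^{d-j}(Z,\cV_\mu)$. This gives (a) and (c). For (b) take $k=j$. The differentials leaving $E^{-j,j+h}$ end in total degree $h+1$, where all terms vanish. Those entering it start in columns $-j'$ with $j'>k$, which are zero. So $T^{j+h}_j$ survives.
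\end{proof}

\subsection{Positive characteristic}\label{SS:modular}
In the setting of Section~\ref{S:symp} we use the following facts, all valid for large $p$.

Dominant line bundles on $X=G/B$ have no higher cohomology (Kempf). For a fixed weight $\nu$, Bott's theorem holds for $\cO(\nu)$ once $p$ is large. In particular $H^1(X,\cO(\nu))$ is then zero or irreducible, and it is the trivial module only if $-\nu$ is a simple root \cite[II.4.5, II.5.5--5.6]{Ja}. By a theorem of Andersen and Haboush \cite[II.3.19]{Ja},
\begin{align}\label{E:AH}
\Fr_*\cO(p\mu+(p-1)\rho)\cong\cO(\mu)^{\oplus p^{\dim X}}.
\end{align}

The Weyl algebra of a symplectic space of dimension $2n$ is an Azumaya algebra of degree $p^n$ over its center \cite[\S2]{BMR}. Two weights modulo $p$ give the same character of the Harish-Chandra center of $U(\fg)$ exactly when they are conjugate under the dot action of the Weyl group \cite[\S3]{BMR}. The quotient $U^{-\rho}$ of $U(\fg)$ by the character of $-\rho$ is an Azumaya algebra of degree $p^{\dim X}$ over the image of the $p$-center \cite[\S5.2]{BMR}.

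\end{document}
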